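\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[An existence result for rotating flows]{An existence result for rotating ancient mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Haslhofer asked whether an ancient mean curvature flow whose tangent flow at $-\infty$ is a cylinder $\R^k\times S^{n-k}$ can rotate within the $\R^k$-factor. If the cylinder has multiplicity one, the answer is no, by the classification of Bamler and Lai. We show that for multiplicity two the answer is yes, for all $2\leq k\leq n$. We construct smooth closed embedded ancient flows of finite entropy whose projection to $\R^k$ is approximately an ellipsoid, with axes that follow any prescribed slow path in $\mathrm{SO}_k$. For $k=n$ these flows are convex. In particular, there are rotating compact convex ancient flows in $\R^3$ and $\R^4$.
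\end{abstract}

\maketitle

\section{Introduction}

Singularities of the mean curvature flow are studied through their blowup limits, which are ancient solutions. Near a cylindrical singularity, the relevant solutions $M_t\subset\R^{n+1}$ are those that satisfy
\begin{equation}\label{tangent}
\lim_{\lambda\to 0}\lambda M_{\lambda^{-2}t}=\R^k\times S^{n-k}\big(\sqrt{2(n-k)|t|}\big).
\end{equation}
The axis $\R^k$ of such a flow is well defined by the work of Colding--Minicozzi \cite{CM}. This says nothing about the orientation of the flow inside its axis, and Du--Haslhofer \cite[Question 1.1]{DH} raised the following problem.

\begin{question}[rotating ancient flows]\label{question}
Can an ancient flow that satisfies \eqref{tangent} keep rotating within the $\R^k$-factor as $t\to-\infty$?
\end{question}

The scenario they single out is a compact, roughly ellipsoidal solution whose axes slowly turn. For noncollapsed flows in $\R^4$ they first bounded the angular speed by $o(|\tau|^{-1})$, where $\tau=-\log|t|$ is the renormalized time \cite{DH_shape}, and then excluded the scenario \cite{DH}. Du--Zhu \cite{DZ} extended this analysis to all dimensions. More recently, the case of multiplicity one was settled completely:

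\begin{theorem}[classification in multiplicity one \cite{BL1,BL2}]\label{thm_BL}
Let $k<n$. An ancient flow for which \eqref{tangent} holds with multiplicity one is a round shrinking cylinder, or the product of a Euclidean factor with an ancient oval, a bowl or a flying wing translator. It is symmetric under reflection across $n$ fixed orthogonal hyperplanes, and so it does not rotate.
\end{theorem}

Much less is known if the cylinder is covered more than once. For $k=n$, where we read the right hand side of \eqref{tangent} as the hyperplane $\R^n$, this happens for the convex ancient flows in a slab constructed by Wang \cite{Wang} and Bourni--Langford--Tinaglia \cite{BLT1,BLT2}. These are collapsed, and by \cite{BLT2} the rescaled bodies converge to a fixed convex set as $t\to-\infty$. Some nonconvex closed ancient flows were found in \cite{BLM,MY}. There are also compact embedded ancient curves that follow the rotating Yin-Yang spiral \cite{ZOKA,Charyyev}, but their entropy is unbounded.

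In this paper we show that the answer to Question \ref{question} changes as soon as the multiplicity is two. We write points of $\R^{n+1}$ as $(x,y)\in\R^k\times\R^{n-k+1}$. We call an ancient flow $M_t=\partial K_t$, defined for $t\ll0$, \emph{doubly cylindrical} if
\begin{itemize}
\item it is smooth, closed, connected and embedded, has uniformly bounded entropy, and is $\mathrm{O}_{n-k+1}$ symmetric in $y$,
\item and in every bounded region the rescaled flows in \eqref{tangent} eventually consist of exactly two sheets, both of which converge smoothly to the cylinder.
\end{itemize}
We describe the shape of such a flow within the $\R^k$-factor by the radial function
\begin{equation}
\rho(\theta,t)=\max\{\rho\geq 0: (\rho\theta,y)\in K_t\textrm{ for some }y\},\qquad \theta\in S^{k-1}.
\end{equation}
Our main theorem says that the deviation of $\rho$ from a constant can be any function that varies slowly in $\tau$.

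\begin{theorem}[prescribed asymptotic shape]\label{thm_main}
Let $2\leq k\leq n$. Let $g:S^{k-1}\times(-\infty,0]\to[-1,1]$ be a smooth function with $\sup|\nabla_\theta g|<\infty$ and $|\partial_\tau g|\leq \frac1{10}$, and set
\[
\omega=\limsup_{\tau\to-\infty}\,\max_\theta|\partial_\tau g(\theta,\tau)|.
\]
Then there is a doubly cylindrical flow in $\R^{n+1}$, which is diffeomorphic to $S^k\times S^{n-k}$ if $k<n$ and convex if $k=n$, such that
\begin{equation}\label{main_expansion}
\rho(\theta,t)=\ell(t)+\beta(t)\big(2+g(\theta,\tau)+e(\theta,\tau)\big).
\end{equation}
Here $\ell(t)\geq |t|/C$ is the function defined in \eqref{def_V0} and \eqref{def_V}, the amplitude $\beta(t)\leq|t|^{1/10}$ tends to infinity as $t\to-\infty$, and the error satisfies
\begin{equation}\label{main_error}
\limsup_{\tau\to-\infty}\,\max_\theta e(\theta,\tau)\leq C\omega,\qquad
\limsup_{\tau\to-\infty}\int_{S^{k-1}}|e(\theta,\tau)|\,d\theta\leq C\omega,
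\end{equation}
where $C$ depends only on $n$.
\end{theorem}

In particular, the error vanishes in the limit whenever $\partial_\tau g\to0$. So doubly cylindrical flows depend on an arbitrary function, whereas the flows in Theorem \ref{thm_BL} depend on finitely many parameters.

If $g(\cdot,\tau)$ is a quadratic form, then the main term in \eqref{main_expansion} agrees up to $o(1)$ with the radial function of an ellipsoid. To measure rotation we use the trace-free part $I^\circ(t)$ of the inertia tensor
\begin{equation}
I(t)=\int_{K_t}x\otimes x\;dx\,dy .
\end{equation}

\begin{corollary}[existence of rotating ancient flows]\label{cor_main}
Let $2\leq k\leq n$. There are $\omega_0>0$ and $C<\infty$, depending only on $n$, with the following property. Let $Q$ be a trace-free symmetric $k\times k$-matrix with $|Q|=1$, and let $R:(-\infty,0]\to\mathrm{SO}_k$ be a smooth path with $|\dot R|\leq\omega_0$. Then there is a doubly cylindrical flow in $\R^{n+1}$, convex if $k=n$, such that
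\begin{equation}\label{cor_est}
\limsup_{t\to-\infty}\left|\frac{I^\circ(t)}{|I^\circ(t)|}-R(\tau)QR(\tau)^\top\right|\leq C\limsup_{\tau\to-\infty}|\dot R(\tau)|.
\end{equation}
\end{corollary}

For example, let $Q$ be diagonal with distinct eigenvalues, and let $R(\tau)$ be the rotation of the $x_1x_2$-plane by the angle $\omega\tau$, where $\omega>0$ is small. Then two axes of inertia complete infinitely many turns, with mean angular velocity $\omega$ in renormalized time. Alternatively, let $R$ accumulate at every element of $\mathrm{SO}_k$, with $\dot R\to0$. Then the axes accumulate at every orthonormal frame, and no orthogonal map of $\R^k$ other than $\pm\mathrm{Id}$ can be a symmetry of the flow.

In $\R^4$ the corollary gives a rotating flow whose tangent flow at $-\infty$ is the bubble-sheet $\R^2\times S^1$ with multiplicity two, and also a rotating compact convex flow. Hence the hypotheses of multiplicity one in \cite{BL2} and of noncollapsing in \cite{DH} are both needed to exclude rotation.

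Let us also say what we do not prove. The eccentricity of our ellipsoids is of lower order than their size, which in the convex case is unavoidable by \cite{BLT2}. The approximation in \eqref{main_error} is uniform from above, but from below it holds only in the mean. Finally, we do not claim that our flows are blowup limits. The multiplicity one conjecture, proved in $\R^3$ by Bamler--Kleiner \cite{BK}, predicts that they are not blowup limits of closed embedded flows.

\bigskip

To outline the proof, consider two concentric cylinders with different extinction times, or two parallel hyperplanes if $k=n$. We join them along a convex hypersurface $\partial\Omega_t\subset\R^k$ by a grim reaper, whose speed $V(t)$ is dictated by the distance between the sheets. To good approximation the edge $\partial\Omega_t$ then moves with speed $V+H$. We first construct ancient solutions of this forced flow that are close to polytopes with a large number of faces. Every face just translates, but backwards in time new faces keep appearing at the corners, and we are free to choose their positions. The rotation comes from these choices. We then show that every such edge lifts to an actual mean curvature flow. For this we build a pair of barriers whose distance is much smaller than the scale of the grim reaper, which forces any flow between them to stay smooth.

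The idea of assembling ancient flows from grim hyperplanes goes back to Huisken--Sinestrari \cite{HS}, and was carried out for certain fixed polytopes in \cite{BLT2}. Our barrier for the edge is a sum of exponentials, like the one used by Monneau--Roquejoffre--Roussier-Michon \cite{MRR} for travelling waves of forced flows. Our curvature estimate for the edge adapts an argument of Tso \cite{Tso}.

\section{The proof}

Throughout, we set $m=n-k$ and $\sigma=\log|t|=-\tau$, and a prime denotes $d/dt$. The constants $C$ and the constants implicit in $O(\cdot)$ depend only on $n$. All estimates are for $t$ sufficiently negative, where the threshold may depend on $g$.

If $m=0$, we set
\begin{equation}\label{def_V0}
V=1,\qquad \ell=|t|,\qquad z=y.
\end{equation}
If $m\geq1$, we write $r=|y|$ and consider the two shrinking cylinders with radii $r_\pm(t)=\sqrt{2m(|t|\pm\pi/2)}$. We set
\begin{equation}\label{def_V}
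V=\frac{\pi}{r_+-r_-}=\frac{r_++r_-}{2m},\qquad \ell=\frac{r_+^3+r_-^3}{6m^2},\qquad z=V\Big(r-\frac{r_++r_-}{2}\Big).
\end{equation}
In both cases $\{z=\pm\pi/2\}$ are mean curvature flows, and we have
\begin{equation}\label{V_props}
\ell'=-V,\quad 1\leq V\leq C|t|^{1/2},\quad \frac{V|t|}{C}\leq\ell\leq CV|t|,\quad 0\leq-\frac{V'}{V}\leq\frac{C}{|t|}.
\end{equation}
Moreover, $\ell$ is comparable to $|t|$ or to $|t|^{3/2}$, respectively.

We call a smooth family of compact convex bodies $\Omega_t\subset\R^k$, defined for $t\ll0$, an \emph{edge flow} if $\partial\Omega_t$ moves inwards with speed $V(t)+H$, where $H$ is its mean curvature, and
\begin{equation}\label{edge_flow}
B_{\ell(t)}(0)\subset\Omega_t,\qquad H\leq|t|^{-3/4}.
\end{equation}

Our first goal is an edge flow whose shape is given by $g$. Writing $\bar\gamma(\sigma)=\max_\theta|\partial_\tau g(\theta,-\sigma)|$, we define for $\sigma\geq0$
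\begin{equation}
\gamma(\sigma)=\max\left\{\frac{1}{10\sqrt{1+\sigma}},\ \sup_{\tilde\sigma\geq0}\,\bar\gamma(\tilde\sigma)\min\Big\{1,\sqrt{\tfrac{1+\tilde\sigma}{1+\sigma}}\Big\}\right\}.
\end{equation}
Then $\bar\gamma\leq\gamma\leq\frac1{10}$, the function $\gamma$ is nonincreasing with limit $\omega$, and $\sqrt{1+\sigma}\,\gamma$ is nondecreasing. We set
\begin{equation}
\beta(\sigma)=\exp\int_0^\sigma\gamma,\qquad G(\theta,\sigma)=\beta(\sigma)\big(2+g(\theta,-\sigma)\big).
\end{equation}
Note that $\beta\leq|t|^{1/10}$, and that $\gamma\beta$ grows faster than any power of $\sigma$. With $\Lambda=\sup|\nabla_\theta g|$ we have
\begin{equation}\label{G_props}
\begin{gathered}
\beta\leq G\leq3\beta,\qquad 0\leq\partial_\sigma G\leq4\gamma\beta,\\
|G(\theta,\sigma)-G(\xi,\sigma)|\leq2\Lambda\beta|\theta-\xi|.
\end{gathered}
\end{equation}

For integers $i\geq1$ we write $\ell_i,\beta_i,\gamma_i$ for the values of $\ell,\beta,\gamma$ at $\sigma=i$. Without a subscript these functions are evaluated at the current time. Let $N_i\subset S^{k-1}$ be a maximal $\lambda_i$-separated set, where
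\begin{equation}
\lambda_i^2=\gamma_i\beta_i/\ell_i .
\end{equation}
Since $e^{-i}/C\leq\lambda_i\leq Ce^{-9i/20}$, we have $\#N_i\leq C\lambda_i^{1-k}\leq Ce^{ki}$. Hence the weights $q_i=2^{-i}/\#N_i$ satisfy
\begin{equation}\label{weights}
\sum_{i\geq1}\sum_{\xi\in N_i}q_i=1,\qquad \log(1/q_i)\leq Ci.
\end{equation}
We consider the convex bodies
\begin{align}
E_t^-&=\{x: x\cdot\xi\leq\ell+G(\xi,i)\textrm{ for all }i\geq1,\ \xi\in N_i\},\\
E_t^+&=\{x: x\cdot\xi\leq\ell+G(\xi,i)+2\log(1/q_i)\textrm{ for all }i\geq1,\ \xi\in N_i\}.\nonumber
\end{align}
Clearly $B_\ell(0)\subset E^-_t\subset E^+_t$. The next lemma shows that their shape at time $t$ is determined by the faces with $i$ close to $\sigma$.

\begin{lemma}[shape of the polytopes]\label{lemma_shape}
The radial function $\rho_\Omega$ of any convex body with $E_t^-\subset\Omega\subset E_t^+$ satisfies
\begin{equation}\label{shape_est}
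\rho_\Omega\leq\ell+G(\cdot,\sigma)+C\gamma\beta,\qquad \int_{S^{k-1}}\big|\rho_\Omega-\ell-G(\cdot,\sigma)\big|\leq C\gamma\beta.
\end{equation}
\end{lemma}

\begin{proof}
For the upper bound let $j=\lfloor\sigma\rfloor$. Given $\theta$, choose $\xi\in N_j$ with $|\theta-\xi|\leq\lambda_j$. Then $1/(\theta\cdot\xi)\leq1+\lambda_j^2$, so \eqref{G_props} and \eqref{weights} give
\[
\rho_\Omega(\theta)\leq\big(\ell+G(\xi,j)+Cj\big)(1+\lambda_j^2)\leq\ell+G(\theta,\sigma)+2\Lambda\beta\lambda_j+C\sigma+C\ell\lambda_j^2 .
\]
Since $\ell\leq C\ell_j$ and $\gamma_j\leq2\gamma$, each of the last three terms is at most $C\gamma\beta$.

For the lower bound, the radial function of $E^-_t$ at $\theta$ is the infimum of $(\ell+G(\xi,i))/(\theta\cdot\xi)$ over all $i$ and all $\xi\in N_i$ with $\theta\cdot\xi>0$. Set $D_i=4\gamma_i\beta\cdot(\sigma-i)$ for $i\leq\sigma$, and $D_i=0$ for $i>\sigma$. By \eqref{G_props} we have $G(\xi,i)\geq G(\xi,\sigma)-D_i$ for all $i$. Using $\theta\cdot\xi=1-\frac12|\theta-\xi|^2$ we obtain
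\begin{align*}
\frac{\ell+G(\xi,i)}{\theta\cdot\xi}&\geq\ell+G(\theta,\sigma)-D_i-2\Lambda\beta|\theta-\xi|+\tfrac12\ell|\theta-\xi|^2\\
&\geq\ell+G(\theta,\sigma)-1-\big(D_i-\tfrac14\ell|\theta-\xi|^2\big),
\end{align*}
where the last step used $4\Lambda^2\beta^2/\ell\leq1$. Hence, with $U_i=\{\theta:\mathrm{dist}(\theta,N_i)^2\leq4D_i/\ell\}$, we get
\begin{equation}\label{lower_pointwise}
\rho_\Omega\geq\ell+G(\cdot,\sigma)-1-\sum_{i\leq\sigma}D_i\mathbf{1}_{U_i}.
\end{equation}
For $i\leq\sigma$ we have
\[
\frac{D_i}{\ell\lambda_i^2}=4(\sigma-i)\frac{\beta}{\beta_i}\frac{\ell_i}{\ell}\leq C(\sigma-i)e^{-\frac9{10}(\sigma-i)}.
\]
Since $\#N_i\leq C\lambda_i^{1-k}$ and $k\geq2$, this implies
\[
|U_i|\leq C\Big(\frac{D_i}{\ell\lambda_i^2}\Big)^{\frac{k-1}2}\leq Ce^{-\frac13(\sigma-i)}.
\]
Also $\gamma_i\leq\gamma\sqrt{1+\sigma-i}$, because $\sqrt{1+\sigma}\,\gamma$ is nondecreasing. Therefore
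\[
\sum_{i\leq\sigma}D_i|U_i|\leq C\gamma\beta\sum_{i\leq\sigma}(1+\sigma-i)^{3/2}e^{-\frac13(\sigma-i)}\leq C\gamma\beta.
\]
Together with \eqref{lower_pointwise} and the upper bound, this proves the lemma.
\end{proof}

\begin{proposition}[existence of edge flows]\label{prop_edge}
There is an edge flow with $E_t^-\subset\Omega_t\subset E_t^+$ for all $t\ll0$.
\end{proposition}

\begin{proof}
We start with a smooth inner barrier. Consider
\begin{equation}
f(x,t)=2\log\sum_{i\geq1}\sum_{\xi\in N_i}q_i\exp\Big(\frac{x\cdot\xi-\ell(t)-G(\xi,i)}2\Big).
\end{equation}
The sum converges locally uniformly with all derivatives. By \eqref{weights}, the set $E^0_t=\{f(\cdot,t)\leq0\}$ satisfies $E_t^-\subset E_t^0\subset E_t^+$. Let $\mu_{i,\xi}$ be the summands divided by their sum, and let $\bar\xi=\sum\mu_{i,\xi}\,\xi$. Then
\[
\partial_tf=V,\qquad\nabla f=\bar\xi,\qquad\nabla^2f=\tfrac12\sum\mu_{i,\xi}\,(\xi-\bar\xi)\otimes(\xi-\bar\xi)>0.
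\]
In particular $\Delta f=\frac12(1-|\bar\xi|^2)$. On $\partial E^0_t$, Jensen's inequality gives
\begin{equation}\label{jensen}
x\cdot\bar\xi=\ell+\sum\mu_{i,\xi}G(\xi,i)+2\sum\mu_{i,\xi}\log\frac{\mu_{i,\xi}}{q_i}\geq\ell .
\end{equation}
Thus $\partial E_t^0$ is smooth and strictly convex. It moves inwards with speed $V/|\bar\xi|$, and its mean curvature satisfies
\begin{equation}\label{H_barrier}
H\leq\frac{\Delta f}{|\nabla f|}<\frac1{|\bar\xi|}-1 .
\end{equation}
Since $V\geq1$, its speed exceeds $V+H$, so it is an inner barrier. Moreover, $|x|\leq\ell+C\beta$ on $\partial E_t^0$ by Lemma \ref{lemma_shape} (shape of the polytopes). So \eqref{jensen} and \eqref{H_barrier} yield
\begin{equation}\label{H_initial}
H\leq C\beta/\ell\leq C|t|^{-9/10}\quad\textrm{on }\partial E_t^0.
\end{equation}

Now fix $t_0\ll0$. For $T>|t_0|$ let $\Omega^T_t$ be the solution of the flow with inward speed $V+H$ that equals $E^0_{-T}$ at time $-T$. Its shape operator satisfies $(\partial_t-\Delta)A=|A|^2A+VA^2$, so it stays strictly convex by the tensor maximum principle \cite{Hamilton}. As long as it exists and $t\leq t_0$, the comparison principle gives $E_t^0\subset\Omega_t^T$. In each fixed direction its support function decreases faster than $\ell$, so we also have $\Omega_t^T\subset E^+_t$.

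It remains to bound the curvature. Set $h=|t|^{1/8}$, and let $\nu$ be the outward unit normal. Since $B_\ell(0)\subset\Omega^T_t\subset B_{\ell+h}(0)$, the function $w=\langle x,\nu\rangle-\ell+h$ on $\partial\Omega^T_t$ takes values in $[h,2h]$. The standard evolution equations, together with $\ell'=-V$, give
\begin{align*}
(\partial_t-\Delta)H&=|A|^2(H+V),\\
(\partial_t-\Delta)w&=|A|^2(w+\ell-h)-2H-\frac{h}{8|t|}.
\end{align*}
By convexity $H^2/k\leq|A|^2\leq H^2$. Hence, at a spatial maximum of $Y=H/w$ we have
\begin{equation}\label{tso}
\partial_t\log Y\leq VH-\frac{\ell H^2}{4kh}+\frac{2H}{h}+\frac1{|t|}.
\end{equation}
We claim that $Y<\frac12|t|^{-7/8}$. This holds at time $-T$ by \eqref{H_initial}. At a first point of equality we would have $\partial_tY>0$ and $H\geq\frac12|t|^{-3/4}$. By \eqref{V_props} this gives $\ell H/(4kh)\geq V|t|^{1/8}/C$, so the right hand side of \eqref{tso} is at most
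\[
H\big(V+3-V|t|^{1/8}/C\big),
\]
which is negative if $t_0$ is negative enough. This contradiction proves the claim, and thus $H=wY\leq|t|^{-3/4}$.

Consequently the solution exists up to time $t_0$. By standard parabolic estimates all derivatives are bounded on compact time intervals, uniformly for large $T$. A subsequential limit for $T\to\infty$ is the desired edge flow.
\end{proof}

Our second goal is to lift an arbitrary edge flow $\Omega_t$ to a mean curvature flow in $\R^{n+1}$. Let $d(x,t)$ be the signed distance from $\partial\Omega_t$, positive inside. It is concave in $x$, and by \eqref{edge_flow} it is smooth in $\{d<|t|^{3/4}\}$. There, denoting by $\kappa_1,\ldots,\kappa_{k-1}$ the principal curvatures at the nearest point, we have
\begin{equation}\label{heat_d}
(\partial_t-\Delta)d=-V-\sum_i\kappa_i+\sum_i\frac{\kappa_i}{1-\kappa_id}=-V+d\sum_i\frac{\kappa_i^2}{1-\kappa_id}.
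\end{equation}
We also need the corresponding formula for $z$. For $m\geq1$, the function $\partial_tz$ is affine in $r$ and equals $mV/r_\pm$ at $r=r_\pm$, while $\Delta z=mV/r$. Hence for $|z|\leq2$ we get
\begin{equation}\label{heat_z}
(\partial_t-\Delta)z=\frac{m(\pi^2/4-z^2)}{Vrr_+r_-}=O\big(|t|^{-2}\,\big|\tfrac\pi2-|z|\big|\big).
\end{equation}
For $m=0$ the left hand side vanishes.

The barriers are built from a convex curve in the $(p,z)$-plane, where $p$ stands for $Vd$. It is a modification of the grim reaper $p=-\log(2\cos z)$. We use the small parameters
\begin{equation}
\varepsilon=-V'/V^3,\qquad s=|t|^{-1/4},\qquad\delta=|t|^{-3},\qquad\eta=|t|^{-6},
\end{equation}
and note that $0\leq\varepsilon\leq C|t|^{-2}$ and $|\varepsilon'|\leq C|t|^{-3}$. For $|\alpha|\leq\pi/2$ we set
\begin{equation}
c=\sqrt{\cos^2\alpha+\eta^2},\qquad\varphi=-\log(2c),\qquad\varrho=\frac{1-\varepsilon\varphi}{c},
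\end{equation}
and
\begin{equation}
P(\alpha,t)=-\log2+\int_0^\alpha\varrho\sin\tilde\alpha\,d\tilde\alpha,\qquad Z(\alpha,t)=\int_0^\alpha\varrho\cos\tilde\alpha\,d\tilde\alpha.
\end{equation}
The role of $\varepsilon$ is to compensate for the time dependence of $V$, and the role of $\eta$ is to make the curve horizontal after a finite length. For $a\in\{-1,0,1\}$ consider the arc
\begin{equation}
(P^a,Z^a)=\big(P-as-a\delta\cos\alpha,\ Z+a\delta\sin\alpha\big),\qquad|\alpha|\leq\pi/2.
\end{equation}
It has outward normal $(-\cos\alpha,\sin\alpha)$ and radius of curvature $\varrho+a\delta$. Attaching rays in the positive $p$-direction at both ends, we obtain the boundary of a convex region $\cC^a_t$. We define
\begin{equation}
K_t^a=\big\{(x,y)\in\R^{n+1}:(Vd,z)\in\cC_t^a\big\}.
\end{equation}
These sets are compact and strictly increasing in $a$. Since $|P|\leq C\sigma$, the arc only involves points with $|d|\leq C\sigma$, where $d$ is smooth. Thus $\partial K^a_t$ is $C^{1,1}$ in space and time, and it consists of smooth pieces, each of which extends smoothly across the junction.

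\begin{lemma}[grim reaper barriers]\label{lemma_barriers}
There is a time $t_1$ with the following property. If a smooth closed mean curvature flow lies in $\mathrm{int}(K^1_t)\setminus K_t^{-1}$ at some time, then it does so at all later times $t\leq t_1$ for which it exists.
\end{lemma}

\begin{proof}
By symmetry it suffices to estimate the arc for $\alpha\in[0,\pi/2]$. We will use that $|\varphi|\leq C\sigma$ and
\[
0\leq c-\cos\alpha\leq\frac{\eta^2}{c}\leq\eta,\qquad\int_0^{\pi/2}\frac{\eta^2}{c^2}\,d\alpha\leq C\eta.
\]
Since
\[
\int_0^\alpha\frac{\sin\tilde\alpha}{c}\,d\tilde\alpha=\log\frac{1+\sqrt{1+\eta^2}}{\cos\alpha+c},
\]
we have
\begin{equation}\label{est_P}
P=\varphi+O(\eta^2/c^2+\varepsilon\sigma^2).
\end{equation}
Next, the identity $\int_0^{\pi/2}\log(2\cos\alpha)\,d\alpha=0$ and the bound $\int_0^{\pi/2}\log(1+\eta^2/\cos^2\alpha)\,d\alpha\leq C\eta$ imply
\begin{equation}\label{cancellation}
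\int_0^{\pi/2}\frac{\cos\alpha}{c}\,\varphi\,d\alpha=O(\eta\sigma).
\end{equation}
Using also $0\leq\varrho\cos\alpha\leq2$, we infer that
\begin{equation}\label{est_Z}
Z(\pi/2,t)=\pi/2+O(\eta),\qquad Z(\alpha,t)=\pi/2+O(\cos\alpha+\eta).
\end{equation}
Moreover, $\partial_t\varrho=-\varepsilon'\varphi/c+O(\eta^2/c^3)$. Integrating this, and using \eqref{cancellation} for $Z$, we get
\[
\partial_tP=O\big(|\varepsilon'|\sigma^2+\eta^2/c^2\big),\qquad\partial_tZ=O\big(|\varepsilon'|\sigma\cos\alpha+\eta\big).
\]
Hence the outward normal velocity $v=-\partial_tP^a\cos\alpha+\partial_tZ^a\sin\alpha$ of $\partial\cC_t^a$ satisfies
\begin{equation}\label{est_v}
v=a(s'\cos\alpha+\delta')+O\big(|t|^{-2}\cos\alpha+\eta\big).
\end{equation}
Its curvature is $\kappa=1/(\varrho+a\delta)=c\,(1+\varepsilon\varphi+O(\delta))$. Since $V^2\varepsilon=-V'/V$ and $V^2\leq C|t|$, this gives
\begin{equation}\label{est_kappa}
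V^2(\kappa-\cos\alpha)=-\frac{V'}{V}\varphi\cos\alpha+O\big(|t|^{-2}\cos\alpha+|t|^{-5}\big).
\end{equation}
Both \eqref{est_v} and \eqref{est_kappa} also hold on the rays, where $\cos\alpha=\kappa=0$.

Now let $\psi(p,z,t)$ be the signed distance from $\partial\cC_t^a$, positive inside, and set $F=\psi(Vd,z,t)$. The gradients of $Vd$ and $z$ are orthogonal and have length $V$, so $|\nabla F|=V$ near $\partial K^a_t$. Therefore, on each smooth piece of $\partial K_t^a$, the quantity $V^{-1}(\partial_t-\Delta)F$ is the sum of the outward normal velocity and the mean curvature, with the sign convention that balls have positive mean curvature. By the chain rule and \eqref{heat_d}, on $\partial K_t^a$ we have
\begin{multline*}
(\partial_t-\Delta)F=v+V^2(\kappa-\cos\alpha)\\
+p\cos\alpha\,\Big(\frac{V'}V+\sum_i\frac{\kappa_i^2}{1-\kappa_id}\Big)-\sin\alpha\,(\partial_t-\Delta)z,
\end{multline*}
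where the third term is absent on the pieces that come from the rays. By \eqref{edge_flow} and \eqref{est_P}, the third term equals
\[
\frac{V'}{V}(\varphi-as)\cos\alpha+O\big(\sigma|t|^{-3/2}\cos\alpha+\eta\big).
\]
By \eqref{heat_z} and \eqref{est_Z}, the last term is $O(|t|^{-2}\cos\alpha+|t|^{-5})$. When we add \eqref{est_v} and \eqref{est_kappa}, the terms containing $\varphi$ cancel, and we conclude that
\begin{equation}\label{defect}
(\partial_t-\Delta)F=a\Big[\Big(s'-\frac{V'}{V}s\Big)\cos\alpha+\delta'\Big]+O\big(\sigma|t|^{-3/2}\cos\alpha+|t|^{-5}\big).
\end{equation}
Here $s'=\frac14|t|^{-5/4}$, $\delta'=3|t|^{-4}$ and $V'\leq0$. So for $t\ll0$ this expression is positive for $a=1$ and negative for $a=-1$.

These strict inequalities rule out a first point of contact with $\partial K_t^{\pm1}$ in the usual way. The argument also applies at a junction. There the barrier is $C^1$ in space and time, and the inequality between the second fundamental forms holds on a half-space of tangent vectors, hence on all tangent vectors.
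\end{proof}

\begin{proposition}[lifting of edge flows]\label{prop_lift}
For every edge flow $\Omega_t$ there is a doubly cylindrical flow $M_t=\partial K_t$ with
\[
K_t^{-1}\subset K_t\subset K_t^1\qquad\textrm{for all }t\ll0.
\]
It is diffeomorphic to $S^k\times S^m$ if $m\geq1$, and convex if $m=0$.
\end{proposition}

\begin{proof}
As $t\to-\infty$, the three convex regions $\cC_t^a$ converge in Hausdorff distance to $\{|z|<\pi/2,\ p\geq-\log(2\cos z)\}$. The curvatures of $\partial\Omega_t$ and of the spheres $\{r=r_\pm\}$ are $o(V)$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $t_j\to-\infty$ and $X_j\in K^1_{t_j}\setminus\mathrm{int}(K^{-1}_{t_j})$. Along a subsequence, the three hypersurfaces $V(t_j)(\partial K^a_{t_j}-X_j)$ converge in $C^1_{\mathrm{loc}}$, with multiplicity one, to the same limit, and the region between them collapses onto this limit. The limit is a grim hyperplane of width $\pi$, or a pair of parallel hyperplanes at distance $\pi$. In particular, it satisfies $|A|\leq1$.
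\end{itemize}

For large $T$, round off the two points at which the curvature of $\partial\cC^0_{-T}$ jumps. We can do this so that the new curve is smooth, convex and symmetric in $z$, has curvature at most $2$, ends in horizontal rays, and lies strictly between $\partial\cC_{-T}^{-1}$ and $\partial\cC_{-T}^{1}$. The corresponding hypersurface in $\R^{n+1}$ is smooth, closed, embedded and $\mathrm{O}_{m+1}$ symmetric, and satisfies $|A|\leq3V(-T)$. It is convex if $m=0$, because $d$ is concave. Let $M^T_t$ be its mean curvature flow, starting at time $-T$. By Lemma \ref{lemma_barriers} (grim reaper barriers) it stays between $\partial K^{-1}_t$ and $\partial K_t^1$.

We claim that, after decreasing $t_1$, all these flows exist up to time $t_1$ and satisfy
\begin{equation}\label{curv_bound}
|A|\leq4V(t).
\end{equation}
If not, there are $T_j\to\infty$, first times $t_j\to-\infty$, and points $X_j\in M^{T_j}_{t_j}$ at which $|A|=4V(t_j)$. On time intervals of length one, $V$ changes only by a factor $1+o(1)$. So the inequality $(\partial_t-\Delta)|A|^2\leq2|A|^4$ and the initial bound show that $t_j+T_j\geq V(t_j)^{-2}/C$. The interior estimates of Ecker--Huisken \cite{EH} then bound all derivatives of the curvature of $V(t_j)(M^{T_j}_{t_j}-X_j)$. Along a subsequence, the local sheet through the origin converges smoothly to a hypersurface with $|A|(0)=4$. By $(*)$ this hypersurface is contained in a grim hyperplane or in a hyperplane. This is a contradiction, and proves the claim.

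Next we check that $M_t^T$ has only one sheet over $\Sigma_t=\partial K_t^0$. By $(*)$ and the curvature bound for $\Sigma_t$, the nearest point projection to $\Sigma_t$ is well defined in a neighborhood of width $1/(CV)$, and $M^T_t$ lies within distance $o(1/V)$ of $\Sigma_t$. By \eqref{curv_bound}, the tangent planes of $M_t^T$ and $\Sigma_t$ at corresponding points differ by $o(1)$ as $t\to-\infty$, uniformly in $T$. Hence, after decreasing $t_1$ again, the projection $M_t^T\to\Sigma_t$ is a covering map. It depends continuously on $t$ and has one sheet at time $-T$, so it always has one sheet. Thus $M_t^T$ is a graph over $\Sigma_t$ with slope $o(1)$.

By \eqref{curv_bound} and the interior estimates, we can now pass to a smooth subsequential limit for $T\to\infty$. The limit $M_t=\partial K_t$ is an $\mathrm{O}_{m+1}$ symmetric ancient flow, lies between the barriers, and is a graph over $\Sigma_t$ with slope $o(1)$. In particular, it is closed, connected and embedded. If $m=0$, it is convex, since convexity is preserved by the flow \cite{Huisken}. If $m\geq1$, then $\Sigma_t$ is obtained by rotating a closed convex hypersurface of the half-space $\{(x,r):r>0\}$, so $M_t$ is diffeomorphic to $S^k\times S^m$.

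A convex hypersurface of $\R^{k+1}$ has area at most $Cb^k$ in any ball of radius $b$, and a round $m$-sphere has area at most $Cb^m$ in any such ball. Therefore $\Sigma_t$ has uniformly bounded area ratios. The same is then true for the graph $M_t$, so its entropy is uniformly bounded.

Finally, over $\{|x|\leq\ell/2\}$ the hypersurface $\Sigma_t$ consists of the two sheets $z=\pm Z(\pi/2,t)$. So in this region $M_t$ consists of two graphs over $\{z=0\}$ with bounded height and slope $o(1)$. Since $\ell/\sqrt{|t|}\to\infty$, both sheets converge to the cylinder under the rescaling in \eqref{tangent}. The convergence is smooth by \cite{EH}. Thus $M_t$ is doubly cylindrical.
\end{proof}

The main theorem follows by combining the two constructions.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\Omega_t$ be the edge flow from Proposition \ref{prop_edge} (existence of edge flows), and let $M_t=\partial K_t$ be the flow from Proposition \ref{prop_lift} (lifting of edge flows). The projection of $K_t^a$ to $\R^k$ is the set $\{Vd\geq-\log2-a(s+\delta)\}$. Hence the projection of $K_t$ contains $\Omega_t$ and is contained in $\Omega_t+B_1(0)\subset(1+\ell^{-1})\Omega_t$. In particular,
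\[
|\rho(\cdot,t)-\rho_{\Omega_t}|\leq2.
\]
Since $G=\beta(2+g)$ and $\gamma\beta\to\infty$, Lemma \ref{lemma_shape} (shape of the polytopes) shows that \eqref{main_expansion} holds with $e\leq C\gamma$ and $\int|e|\leq C\gamma$. As $\gamma\to\omega$, this gives \eqref{main_error}.
\end{proof}

It remains to compute the inertia tensor.

\begin{proof}[Proof of Corollary \ref{cor_main}]
Set $Q(\tau)=R(\tau)QR(\tau)^\top$ and $g(\theta,\tau)=\langle\theta,Q(\tau)\theta\rangle$. Then $|g|\leq1$, $|\nabla_\theta g|\leq2$ and $|\partial_\tau g|\leq2|\dot R|$. So for $\omega_0\leq\frac1{20}$ we can use the flow constructed in the proof of Theorem \ref{thm_main}, and we have $\omega\leq2\limsup|\dot R|$.

Let $W(t)$ be the volume of $\{y\in\R^{m+1}:|z|\leq\pi/2\}$. By \eqref{est_Z}, the fiber of $K_t$ over any point $x$ is contained in $\{|z|\leq\pi/2+2\delta\}$. It is empty if $d(x,t)<-1$, and it contains $\{|z|\leq\pi/2-2\delta\}$ if $d(x,t)\geq C\sigma$. The remaining points $x$ form a set of volume $O(\sigma\ell^{k-1})$. Since $\delta\ell\leq1$, it follows that
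\[
\frac{I(t)}{W(t)}=\int_{\Omega_t}x\otimes x\,dx+O(\sigma\ell^{k+1}).
\]
In polar coordinates, using $0\leq\rho_{\Omega_t}-\ell\leq C\beta$ and \eqref{shape_est}, we find
\begin{align*}
\int_{\Omega_t}x\otimes x\,dx&=\int_{S^{k-1}}\frac{\rho_{\Omega_t}^{k+2}}{k+2}\,\theta\otimes\theta\,d\theta\\
&=\int_{S^{k-1}}\Big(\frac{\ell^{k+2}}{k+2}+\ell^{k+1}G\Big)\theta\otimes\theta\,d\theta+O\big(\ell^{k+1}\gamma\beta+\ell^k\beta^2\big).
\end{align*}
The terms in the bracket that do not depend on $\theta$ contribute a multiple of the identity. Since $Q(\tau)$ is trace-free, we have
\[
\int_{S^{k-1}}\langle\theta,Q(\tau)\theta\rangle\,\theta\otimes\theta\,d\theta=c_kQ(\tau),\qquad c_k=\frac{2|S^{k-1}|}{k(k+2)}.
\]
Observing also that $\sigma/\beta$ and $\beta/\ell$ are $o(\gamma)$, we conclude that
\[
I^\circ(t)=c_kW\ell^{k+1}\beta\,\big(Q(\tau)+O(\gamma)\big).
\]
Since $|Q(\tau)|=1$ and $\gamma\to\omega\leq2\omega_0$, for $\omega_0$ small enough this shows that $I^\circ(t)\neq0$ for $t\ll0$, and that \eqref{cor_est} holds.
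\end{proof}

\end{document}
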